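\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Linear Capacity of Private Information Retrieval from Coded and Pairwise Colluding Servers, Beyond Two Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one out of $m$ files stored on $n$ servers with an $[n,k]$ MDS code, where $t$ servers may collude, $b$ may be Byzantine and $r$ may be nonresponsive. For $k,t\ge2$ and more than two files, the capacity of linear PIR has been known only under a full support-rank restriction on the queries. Here no such restriction is made.

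For $t=2$ and generalized Reed--Solomon storage, we determine the linear capacity for every $m$ and $k$ with $n-2b-r\ge mk$. The single geometric term in the formula conjectured by Freij-Hollanti \emph{et al.} is replaced by two, whose bases are the roots of a quadratic. The converse holds for all $m$ and every linear MDS code. For general $t$, we prove a converse that approaches the star product rate exponentially in $m$. We also show that the conjectured formula is exceeded for every $m\ge2$ whenever $k,t\ge2$ and $n-2b-r\ge kt$.
\end{abstract}

\section{Introduction}

Private information retrieval \cite{chor} lets a user download a file while hiding its index from the servers. The capacity, that is, the best ratio of file size to download, is known for replicated storage \cite{SJ}, for replicated storage with collusion \cite{SJT}, and for MDS-coded storage without collusion \cite{BU}. The combination of coding and collusion has turned out to be much harder.

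Freij-Hollanti \emph{et al.}\ \cite{FGHK} gave the star product scheme for this setting and conjectured a capacity formula. Tajeddine \emph{et al.}\ \cite{Taj} extended the scheme to Byzantine and nonresponsive servers. Sun and Jafar \cite{SJconj} refuted the formula for $m=k=t=2$ and $n=4$. Holzbaur, Freij-Hollanti, Li and Hollanti \cite{HFLH} proved that it is nevertheless an upper bound for linear schemes of \emph{full support-rank}. In such schemes, the nonzero query vectors that $t$ servers receive for any one file are linearly independent. The bound is met by the lifting construction of \cite{DE}, and Sun and Zhang \cite{SZ} recently extended this result to faulty servers.

The main problem left open in \cite{HFLH} is the capacity of linear PIR without that restriction. The closest result is due to Sun, Tao, Xu and Zhang \cite{STXZ}. They generalize the example of \cite{SJconj}, and prove their rate optimal among linear schemes when $m=k=t=2$.

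\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\vv_c(z)=(1,z,\dots,z^{c-1})$. Throughout,
\[
h=n-2b-r,\qquad \kappa=k+t-1,\qquad h>\kappa,\qquad m\ge2 .
\]
The capacity $C_m$ of linear PIR from a given storage code is written as
\begin{equation}\label{eq:gain}
C_m=\frac{h-\kappa}{n}\cdot\frac1{1-\eps_m}.
\end{equation}
The first factor is the star product rate, so $\eps_m$ measures what is gained by having only finitely many files. The conjecture of \cite{FGHK}, extended to faulty servers as in \cite{SZ}, corresponds to $\eps_m=(\kappa/h)^m$.

\subsection{Contributions}

For $k\ge2$ and $h\ge k+2$, put
\begin{equation}\label{eq:mu}
\mu=\sqrt{\frac{k(h-k)}{h-1}},\qquad
\lambda_\pm=\frac{k\pm\mu}{h},\qquad
c_\pm=\frac{\mu\pm1}{2\mu}.
\end{equation}
Then $1<\mu<\min\{k,h-k\}$, so $0<\lambda_-<\lambda_+<1$, and $c_\pm$ are positive with sum $1$. The numbers $\lambda_\pm$ are the roots of
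\begin{equation}\label{eq:quad}
h(h-1)\lambda^2-2k(h-1)\lambda+k(k-1)=0 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t=2$ and $k\ge2$. For every linear $[n,k]$ MDS storage code and every $m$,
\begin{equation}\label{eq:main}
C_m\le\frac{h-k-1}{n}\cdot\frac{1}{1-c_+\lambda_+^m-c_-\lambda_-^m}.
\end{equation}
If the code is a generalized Reed--Solomon (GRS) code and $h\ge mk$, then equality holds.
\end{theorem}

The conjectured formula is what \eqref{eq:main} becomes when $\mu$ is replaced by $1$. The true value is strictly larger, by convexity, since $c_+\lambda_++c_-\lambda_-=(k+1)/h$. Table~\ref{tab} places the result among the known ones. We know of no earlier exact value with $k,t\ge2$, $m\ge3$ and $h>\kappa$ that does not restrict the linear scheme further.

\begin{table}[h]
\centering
\caption{Exact values of $\eps_m$ for $h>\kappa$, with GRS storage.}\label{tab}
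\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}
\hline
Parameters & Schemes & $\eps_m$ & Ref.\\\hline
$k=1$ or $t=1$; $b=r=0$ & all & $(\kappa/h)^m$ & \cite{SJ,SJT,BU}\\
$h\ge kt$ & linear, full support-rank & $(\kappa/h)^m$ & \cite{HFLH,DE,SZ}\\
$m=k=t=2$; $b=r=0$ & linear & $c_+\lambda_+^2+c_-\lambda_-^2$ & \cite{SJconj,STXZ}\\
$t=2$; any $m,k,b,r$ with $h\ge mk$ & linear & $c_+\lambda_+^m+c_-\lambda_-^m$ & Theorem~\ref{thm:main}\\\hline
\end{tabular}
\end{table}

For $m>h/k$ we do not determine the capacity, but we bound the base of the exponential from both sides.

\begin{theorem}\label{thm:exp}
Let $t=2$, $k\ge2$ and $h\ge2k$, with GRS storage. For every $m$,
\[
\frac1{2\mu}\Big(\Big(1-\frac{k+1}{h}\Big)\lambda_+\Big)^m\le\eps_m\le\lambda_+^m .
\]
\end{theorem}

For fixed $k$ and growing $h$, both bases are asymptotic to $(k+\sqrt k)/h$. The conjectured base is $(k+1)/h$, so for large $h$ the conjecture underestimates $\eps_m$ by a factor exponential in $m$. The last result covers every collusion size.

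\begin{theorem}\label{thm:allt}
Let $k,t\ge2$. For every linear $[n,k]$ MDS storage code and every $m$,
\[
\eps_m\le\Big(\frac{kt}{h+(k-1)(t-1)}\Big)^m .
\]
If the code is a GRS code and $h\ge kt$, then $\eps_m>(\kappa/h)^m$ for every $m$.
\end{theorem}

The base in the upper bound is less than $1$, so no linear scheme beats the star product rate by more than an exponentially small amount. The lower bound shows that, for $k,t\ge2$, full support-rank costs rate throughout the range of the second row of Table~\ref{tab}.

The construction starts from an observation in \cite{SJconj}. Two servers cannot tell whether a query vector they share was sent to all servers, which makes the interference small, or to only $k$ servers, which is harmless for the desired file. With more files, such coincidences have to be arranged on all subsets of files at once, and those on $s$ files limit those on $s+1$ files. The download and the overlap of two queries therefore obey a coupled recursion, whose characteristic equation is \eqref{eq:quad}. Deriving this recursion and meeting it with equality are the new steps. We also use the organization of queries by subsets of files from \cite{SJ,SJT}, the degree count behind the star product \cite{FGHK}, the sharing of each vector among $k$ servers as in \cite{ZG,SJconj,STXZ}, and exterior products, which appear in \cite{STXZ}.

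\section{Problem Setup}

The files $X^1,\dots,X^m$ are independent and uniform in $\F^{\alpha\times k}$, where $\F$ is a finite field. Each has $L=\alpha k$ symbols. They are stacked into a matrix $X$, and server $j$ stores $Xg_j$. Any $k$ of the vectors $g_1,\dots,g_n\in\F^k$ are linearly independent.

Let $V=V^1\oplus\dots\oplus V^m$ with $V^l=\F^\alpha$. Server $j$ answers a query vector $q\in V$ with $q^\top Xg_j$, which is the pairing of $X$ with $q\otimes g_j$. Only the span of the query vectors matters, so we regard a query as a subspace, transmitted as its reduced echelon basis.

\begin{definition}[Linear PIR]
A linear scheme consists of a number $\alpha$ and, for each desired index $\theta\in[m]$, a random tuple $(Q_1,\dots,Q_n)$ of subspaces of $V$, independent of the files, with two properties.
\begin{itemize}
\item Privacy: for every set $T$ of $t$ servers, the distribution of $(Q_j)_{j\in T}$ does not depend on $\theta$.
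\item Correctness: the user recovers $X^\theta$ without error when up to $b$ servers answer arbitrarily and up to $r$ do not answer.
\end{itemize}
The rate is $L/\sum_{j=1}^n\E\dim Q_j$, and $C_m$ is the supremum of the rates.
\end{definition}

This is the linear model of \cite{HFLH}, without the support-rank condition. There the download is the sum of the entropies of the answers. That sum is at least ours, and equals it for the schemes below, in which $\dim Q_j$ is constant. As in \cite{HFLH}, nonresponsive servers are counted in the download. They are not counted in \cite{SZ}, which replaces $n$ by $n-r$ in \eqref{eq:gain}.

\section{Preliminary Lemmas}

The first lemma is the linear form of a standard fact, cf.\ \cite[Lemma~1]{HFLH}.

\begin{lemma}\label{lem:correct}
A query tuple is correct for $\theta$ if and only if
\begin{equation}\label{eq:correct}
V^\theta\otimes\F^k\subseteq\sum_{j\in H}Q_j\otimes g_j\qquad\text{for every }H\subseteq[n]\text{ with }|H|=h .
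\end{equation}
\end{lemma}
\begin{proof}
Two data matrices that explain the same received answers have the same honest answers on at least $h$ servers. Under \eqref{eq:correct} they have the same file $\theta$.

If \eqref{eq:correct} fails for $H$, some $X$ with $X^\theta\ne0$ has zero answers on $H$. Of the other servers, let $r$ be silent, let $b$ answer as for $X$, and let $b$ answer with zeros. The user cannot distinguish $X$ from $0$.
\end{proof}

The rest of this section is needed only for achievability. In it the code is a GRS code, $k,t\ge2$, and $h\ge kt$. Column multipliers do not affect \eqref{eq:correct}, so we take $g_j=\vv_k(z_j)$ with distinct $z_j$.

We may pass to a finite extension of $\F$. Indeed, a linear scheme over an extension of degree $s$ is a linear scheme over $\F$ with $s$ times as many stripes and the same rate. A \emph{generic} choice of subspaces or linear maps is one that satisfies finitely many given nonempty Zariski-open conditions. Such a choice exists over a large enough extension.

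Call subspaces $W_1,\dots,W_n$ of a space $W$ \emph{$c$-spanning} if
\[
\sum_{j\in H}W_j\otimes\vv_c(z_j)=W\otimes\F^c\qquad\text{whenever }|H|=h .
\]

\begin{lemma}\label{lem:generic}
If $c\le h$ and $h$ divides $\dim W$, then generic subspaces of dimension $(c/h)\dim W$ are $c$-spanning.
\end{lemma}
\begin{proof}
For fixed $H$ the condition is open. It is satisfied by giving each vector of a basis of $W$ to $c$ servers of $H$, in cyclic rotation.
\end{proof}

The desired file is queried through the following families. Put
\[
\sigma=\frac{(k-1)(t-1)}{h-t+1},\qquad\text{so that }0<\sigma<1 .
\]

\begin{lemma}\label{lem:frame}
Let $\tau\in[0,\sigma]$ be rational and let $\beta$ be sufficiently divisible. There is a $k$-spanning family of $\beta$-dimensional subspaces of a space of dimension $h\beta/k$ in which any $t-1$ members are independent and any $t$ members span exactly $(t-\tau)\beta$ dimensions.
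\end{lemma}

The proof is in the Appendix. For $t=2$, the last condition says that any two members meet in dimension $\tau\beta$.

Next we describe what $t$ servers will see. For a set $T$ of $t$ servers, fix nonzero scalars $\omega_j$ with $\sum_{j\in T}\omega_j\vv_{t-1}(z_j)=0$. This relation is unique up to scaling, and for $t=2$ we take $\omega=(1,-1)$.

Let $x_0=0$, and let $x_1,\dots,x_m,y_0,\dots,y_m$ be nonnegative integers. Form an index set $\mathcal I$ that contains, for each $J\subseteq[m]$, exactly $x_{|J|}$ elements called \emph{ties with label $J$} and $y_{|J|}$ elements called \emph{gaps with label $J$}.

\begin{definition}[Profile]\label{def:profile}
A tuple $(Q_j)_{j\in T}$ has profile $(x,y)$ if each $Q_j$ is spanned by vectors $q_{j,i}$, $i\in\mathcal I$, with the following property. For each file $l$, the linear relations among the components $q^l_{j,i}\in V^l$ are exactly those generated by
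\begin{align*}
q^l_{j,i}&=0 &&\text{for $j\in T$ and gaps $i$ whose label contains $l$},\\
\textstyle\sum_{j\in T}\omega_jq^l_{j,i}&=0 &&\text{for ties $i$ whose label contains $l$}.
\end{align*}
\end{definition}

Thus a gap omits the files in its label. For $t=2$, a tie is a pair of query vectors that agree on the files in its label.

\begin{lemma}\label{lem:orbit}
Suppose that for each $\theta$ there is a query tuple that satisfies \eqref{eq:correct} and whose $t$-subsets all have profile $(x,y)$, the same for all $\theta$. Applying a uniformly random element of $\Gamma=\prod_l\mathrm{GL}(V^l)$ to that tuple gives a private and correct scheme.
\end{lemma}
\begin{proof}
The group $\Gamma$ preserves \eqref{eq:correct}. Fix $T$ and two tuples with the same profile. In each $V^l$ their components satisfy the same relations, so some automorphism of $V^l$ maps the first list of components to the second. Hence the two tuples lie in one $\Gamma$-orbit. The view of $T$ is uniform on this orbit for every $\theta$.
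\end{proof}

\section{Converse}\label{sec:converse}

Fix a linear scheme for any linear MDS code. Let $Q_j^{(s)}$ be the projection of $Q_j$ to $V^1\oplus\dots\oplus V^s$. Let $j_1,\dots,j_h$ be a uniformly random sequence of distinct servers, independent of the queries. For $0\le a\le t$ and $0\le s\le m$, put
\[
u_a(s)=\E\dim\big(Q_{j_1}^{(s)}+\dots+Q_{j_a}^{(s)}\big).
\]
By privacy, these numbers do not depend on $\theta$. The download is $nu_1(m)$.

\begin{lemma}\label{lem:key}
For $0\le a<t$ and $1\le s\le m$,
\[
(h-a)\,u_{a+1}(s)\ \ge\ L+(h-a-k)\,u_a(s)+(k-1)\,u_{a+1}(s-1)+u_t(s-1).
\]
\end{lemma}
\begin{proof}
Use the queries for $\theta=s$. For $s'\in\{s-1,s\}$, define
\[
B^{(s')}=\sum_{i\le a}Q_{j_i}^{(s')},\qquad
A^{(s')}=B^{(s')}\otimes\F^k+\sum_{i=a+1}^hQ_{j_i}^{(s')}\otimes g_{j_i}.
\]
Modulo $B^{(s)}\otimes\F^k$, the $i$th term of $A^{(s)}$ has dimension $\dim(B^{(s)}+Q^{(s)}_{j_i})-\dim B^{(s)}$. Therefore
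\begin{equation}\label{eq:up}
\E\dim A^{(s)}\le k\,u_a(s)+(h-a)\big(u_{a+1}(s)-u_a(s)\big).
\end{equation}
By Lemma~\ref{lem:correct}, $A^{(s)}$ contains $V^s\otimes\F^k$, and the quotient is $A^{(s-1)}$. So
\begin{equation}\label{eq:mid}
\dim A^{(s)}=L+\dim A^{(s-1)}.
\end{equation}

Let $\bar V$ be the quotient of $V^1\oplus\dots\oplus V^{s-1}$ by $B^{(s-1)}$, and let $\bar Q_j$ be the image of $Q_j^{(s-1)}$ in it. Let $G\subset\F^k$ be the hyperplane spanned by $g_{j_{t+1}},\dots,g_{j_{t+k-1}}$. The $k-1$ spaces $\bar Q_{j_i}\otimes g_{j_i}$ with $t<i<t+k$ are independent and lie in $\bar V\otimes G$.

By the MDS property, $g_{j_i}\notin G$ for $a<i\le t$. Modulo $\bar V\otimes G$, the terms with these indices thus span a copy of $\bar Q_{j_{a+1}}+\dots+\bar Q_{j_t}$. With all $u$'s evaluated at $s-1$, we obtain
\begin{equation}\label{eq:low}
\E\dim A^{(s-1)}\ge k\,u_a+(k-1)(u_{a+1}-u_a)+(u_t-u_a)=(k-1)u_{a+1}+u_t .
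\end{equation}
Combining \eqref{eq:up}, \eqref{eq:mid} and \eqref{eq:low} proves the lemma.
\end{proof}

Put $\Delta_a(s)=a-(h-\kappa)u_a(s)/L$. Then $\Delta_0(s)=0$ and $\Delta_a(0)=a$, and the rate of the scheme is
\[
\frac{h-\kappa}{n}\cdot\frac1{1-\Delta_1(m)} .
\]
Since $(h-a)(a+1)=(h-\kappa)+(h-a-k)a+(k-1)(a+1)+t$, Lemma~\ref{lem:key} becomes
\begin{equation}\label{eq:system}
(h-a)\Delta_{a+1}(s)\le(h-a-k)\Delta_a(s)+(k-1)\Delta_{a+1}(s-1)+\Delta_t(s-1).
\end{equation}
All coefficients are nonnegative. Suppose that numbers $\Delta^*_a(s)$ have the same boundary values and satisfy \eqref{eq:system} with the inequality reversed. Induction on $s$, and on $a$ for fixed $s$, gives $\Delta_a(s)\le\Delta_a^*(s)$. Hence $\eps_m\le\Delta_1^*(m)$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exp}]
For $t=2$, the system \eqref{eq:system} reads
\begin{align*}
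h\,\Delta_1(s)&\le(k-1)\Delta_1(s-1)+\Delta_2(s-1),\\
(h-1)\Delta_2(s)&\le(h-1-k)\Delta_1(s)+k\,\Delta_2(s-1).
\end{align*}
The pair $(\Delta_1,\Delta_2)=\big(\lambda^s,(h\lambda-k+1)\lambda^s\big)$ gives equality in the first line for every $\lambda$. It gives equality in the second line when
\[
\big((h-1)\lambda-k\big)(h\lambda-k+1)=(h-1-k)\lambda,
\]
which is \eqref{eq:quad}. We may therefore take
\[
\Delta_1^*(s)=c_+\lambda_+^s+c_-\lambda_-^s,\qquad
\Delta_2^*(s)=c_+(1+\mu)\lambda_+^s+c_-(1-\mu)\lambda_-^s .
\]
Their values at $s=0$ are $1$ and $2$, as required. Thus $\eps_m\le c_+\lambda_+^m+c_-\lambda_-^m\le\lambda_+^m$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:allt}]
Take $\Delta_a^*(s)=a\rho^s$. The reversed inequality \eqref{eq:system} is equivalent to
\[
\rho\ge\frac{\kappa+(k-1)a}{h+(k-1)a}.
\]
The right side increases with $a$, and at $a=t-1$ it equals $kt/(h+(k-1)(t-1))$.
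\end{proof}

\begin{remark}
For $m=2$ and $b=r=0$, the bound \eqref{eq:main} equals $(n^2-n)/(n^2+kn-2k)$. This rate is achieved in \cite{STXZ} for GRS codes with $n\ge k+2$, so that scheme is optimal among linear schemes for every $k$.
\end{remark}

\section{Achievability}\label{sec:scheme}

\subsection{A scheme for every admissible profile}

\begin{proposition}\label{prop}
Let the storage code be a GRS code, with $k,t\ge2$ and $h\ge kt$. Let $x_1,\dots,x_m,y_0,\dots,y_m$ be nonnegative reals, not all zero. Put $x_0=0$ and $d=\sum_{w=0}^m\binom mw(x_w+y_w)$. Suppose that
\begin{align}
(h-\kappa)\,y_{w+1}&=\kappa\,y_w+x_w+x_{w+1}&&(1\le w<m),\tag{P1}\\
x_{w+1}&\le\sigma\,(y_w+x_w+x_{w+1})&&(0\le w<m),\tag{P2}\\
h\sum_{w=0}^{m-1}\binom{m-1}{w}y_{w+1}&=\kappa\,d .\tag{P3}
\end{align}
If $t\ge3$, suppose also that $x_w=0$ for $w\ge2$. Then $\eps_m\ge y_m/d$.
\end{proposition}

\begin{proof}
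The conditions define a rational polyhedral cone, in which rational points are dense. After scaling, we may assume that all $x_w,y_w$ are sufficiently divisible integers. Fix $\theta$ and put $M=[m]\setminus\{\theta\}$ and $e=h-\kappa$. Below, $J$ is a subset of $M$ and $w=|J|$.

Each query will be the image of one $d$-dimensional space $P$. At server $j$, a subspace $N_j\subset P$ will avoid the desired file, and its answers will be used to cancel all interference.

\smallskip
\emph{Step 1: The space $P$.}
We let $P=\bigoplus_{J\subseteq M}P_J$ with
\[
\dim P_J=x_w+x_{w+1}+y_w+y_{w+1},
\]
so that $\dim P=d$. For $J\neq\emptyset$, put $s_J=(x_w+x_{w+1})/e$ and take
\[
P_J=(\F^{e+1})^{s_J}\oplus Z_J,\qquad \dim Z_J=hy_w/e,\qquad U_J=(\F^e)^{s_J}.
\]
By (P1), this space $P_J$ has the stated dimension.

Define a surjection $\eta_z:P_J\to U_J$ that vanishes on $Z_J$ and acts on each block $\F^{e+1}$ by
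\[
(p_0,\dots,p_e)\longmapsto(p_1-zp_0,\ \dots,\ p_e-zp_{e-1}).
\]
Its kernel on a block is spanned by $\vv_{e+1}(z)$. Write $P'=\bigoplus_{J\ne\emptyset}P_J$ and $U=\bigoplus_{J\ne\emptyset}U_J$, and extend $\eta_z$ to a map $P'\to U$.

\smallskip
\emph{Step 2: The subspaces $N_j$.}
For $J\ne\emptyset$, Lemma~\ref{lem:generic} gives a $\kappa$-spanning family $Z_{J,j}\subseteq Z_J$ of dimension $\kappa y_w/e$. Let $N_{j,J}$ be spanned by $Z_{J,j}$ and the vectors $\vv_{e+1}(z_j)$ of all blocks of $P_J$. Then $\eta_{z_j}$ vanishes on $N_{j,J}$, and $\dim N_{j,J}=y_{w+1}$ by (P1).

Condition (P1) can be written as $hy_{w+1}=\kappa\dim P_J-(\kappa-1)\dim U_J$. Summing over $J\ne\emptyset$ and subtracting from (P3) gives
\begin{equation}\label{eq:top}
hy_1=\kappa\dim P_\emptyset+(\kappa-1)\dim U .
\end{equation}
Choose generic $y_1$-dimensional subspaces $\bar N_j\subseteq P_\emptyset\oplus U$. They have two properties.
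\begin{itemize}
\item[(i)] $\bar N_j\cap U=0$, because $y_1\le\dim P_\emptyset$.
\item[(ii)] For every $H$ of size $h$, the vectors $\big(p\otimes\vv_\kappa(z_j),\,u\otimes\vv_{\kappa-1}(z_j)\big)$ with $j\in H$ and $(p,u)\in\bar N_j$ span $(P_\emptyset\otimes\F^\kappa)\oplus(U\otimes\F^{\kappa-1})$.
\end{itemize}
Condition (ii) is open. It is nonempty because the direct sum of a $\kappa$-spanning family in $P_\emptyset$ and a $(\kappa-1)$-spanning family in $U$ satisfies it, and has dimension $y_1$ by \eqref{eq:top}.

Lift $\bar N_j$ to a $y_1$-dimensional subspace $N_{j,\emptyset}\subseteq P$ along the surjection $\mathrm{id}\oplus\eta_{z_j}:P_\emptyset\oplus P'\to P_\emptyset\oplus U$. By (i), $N_{j,\emptyset}\cap P'=0$. So we can choose a complement $P_{j,\emptyset}$ of $P'$ in $P$ that contains $N_{j,\emptyset}$. Put $N_j=\bigoplus_{J\subseteq M}N_{j,J}$. By (P3), $\dim N_j=\kappa d/h$.

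We claim that \emph{the family $(N_j)$ is $\kappa$-spanning in $P$}. Define a linear map
\[
\Theta:P\otimes\F^\kappa\to(P_\emptyset\otimes\F^\kappa)\oplus(U\otimes\F^{\kappa-1})
\]
as follows. It is the identity on $P_\emptyset\otimes\F^\kappa$ and zero on each $Z_J\otimes\F^\kappa$. On a block, it sends an $(e+1)\times\kappa$ matrix $(D_{i,i'})$ to the $e\times(\kappa-1)$ matrix $(D_{i+1,i'}-D_{i,i'+1})$. For $p\in P'$ we have
\[
\Theta\big(p\otimes\vv_\kappa(z)\big)=\eta_z(p)\otimes\vv_{\kappa-1}(z).
\]
The kernel of $\Theta$ on a block consists of the Hankel matrices. They form a space of dimension $e+\kappa=h$, and any $h$ of the matrices $\vv_{e+1}(z_j)\otimes\vv_\kappa(z_j)$ are a basis of it.

Thus, for $|H|=h$, the spaces $N_{j,J}\otimes\vv_\kappa(z_j)$ with $j\in H$ and $J\ne\emptyset$ span $\ker\Theta$. By (ii), the spaces $N_{j,\emptyset}\otimes\vv_\kappa(z_j)$ with $j\in H$ together map onto the target of $\Theta$. This proves the claim.

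\smallskip
\emph{Step 3: The queries.}
For each $J\subseteq M$, (P2) and Lemma~\ref{lem:frame} give a $k$-spanning family $W_{J,j}\subseteq W_J$ with
\[
\dim W_{J,j}=y_w+x_w+x_{w+1}=\dim P_J-\dim N_{j,J}.
\]
Any $t-1$ of its members are independent, and any $t$ of them have an $x_{w+1}$-dimensional space of linear relations. Identify $V^\theta$ with $\bigoplus_JW_J$. This gives
\begin{equation}\label{eq:L}
L=k\alpha=h\,(d-\dim N_j)=(h-\kappa)\,d .
\end{equation}

For $J\ne\emptyset$, choose a generic linear map $\psi_J:W_J\to U_J$. Since $x_{w+1}\le\dim U_J\le\dim W_{J,j}$, it is surjective on every $W_{J,j}$. For $t=2$, it is also injective on the intersection of any two members.

The spaces $P_J/N_{j,J}$ and $W_{J,j}$ have the same dimension, and they surject onto $U_J$ by $\eta_{z_j}$ and $\psi_J$. Hence there is a surjection $\pi_j:P_J\to W_{J,j}$ with kernel $N_{j,J}$ such that
\begin{equation}\label{eq:compat}
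\psi_J\circ\pi_j=\eta_{z_j}\quad\text{on }P_J .
\end{equation}
On $P_{j,\emptyset}$, let $\pi_j$ be any surjection onto $W_{\emptyset,j}$ with kernel $N_{j,\emptyset}$. This defines $\pi_j:P\to V^\theta$ with kernel $N_j$.

For an undesired file $l\in M$ and $p=(p_J)\in\bigoplus_JP_J$, put
\[
\phi^l_z(p)=\Big(\big(p_J\otimes\vv_t(z)\big)_{J\not\ni l},\ \big(\eta_z(p_J)\otimes\vv_{t-1}(z)\big)_{J\ni l}\Big).
\]
This is a polynomial in $z$ of degree at most $t-1$. Step 5 shows that its values span at most $\alpha$ dimensions, so we may embed their span in $V^l$. With $\phi_z=(\phi^l_z)_{l\in M}$, the query to server $j$ is
\[
Q_j=\big\{\,\phi_{z_j}(p)+\pi_j(p)\ :\ p\in P\,\big\}.
\]

\smallskip
\emph{Step 4: Correctness.}
The polynomial $\phi_z(p)\otimes\vv_k(z)$ has degree less than $\kappa$ and is linear in $p$. So there is a linear map $\Psi$, independent of $z$, with
\[
\phi_z(p)\otimes\vv_k(z)=\Psi\big(p\otimes\vv_\kappa(z)\big).
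\]
Fix $H$ of size $h$ and put $A=\sum_{j\in H}Q_j\otimes g_j$. Since $\pi_j$ vanishes on $N_j$, the space $A$ contains $\Psi(N_j\otimes\vv_\kappa(z_j))$ for all $j\in H$. By the claim in Step 2, it contains the whole image of $\Psi$.

In particular, $A$ contains $\phi_{z_j}(p)\otimes g_j$ for all $p\in P$. It therefore contains $\pi_j(P)\otimes g_j$ for all $j\in H$. The families $(W_{J,j})_j$ are $k$-spanning, so \eqref{eq:correct} holds.

\smallskip
\emph{Step 5: Privacy.}
Fix a set $T$ of $t$ servers. For each $j\in T$ we choose a basis of $P$ indexed by $\mathcal I$, and check that its image in $Q_j$ satisfies Definition~\ref{def:profile}.

For each $J$, take a basis of the relations among $(W_{J,j})_{j\in T}$. Write it as $x_{w+1}$ tuples $(v_j)_{j\in T}$ with $v_j\in W_{J,j}$ and $\sum_j\omega_jv_j=0$. For fixed $j$, the entries $v_j$ are independent, since any $t-1$ members of the family are independent. If $J\ne\emptyset$, such tuples occur only for $t=2$. They are then the pairs $(v,v)$, with $v$ running through a basis of the intersection of the two members.

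For $J\ne\emptyset$, the basis of $P_J$ at server $j$ has four parts.
\begin{itemize}
\item[(a)] Preimages under $\pi_j$ of the $x_{w+1}$ vectors $v_j$. These are the ties with label $J\cup\{\theta\}$. By \eqref{eq:compat}, their images under $\eta_{z_j}$ are the vectors $\psi_J(v)$, which are independent and do not depend on $j$.
\item[(b)] Preimages under $\eta_{z_j}$ of $x_w$ vectors, the same for all $j\in T$, that complete those images to a basis of $U_J$. These are the ties with label $J$.
\item[(c)] A basis of $N_{j,J}$. These are the $y_{w+1}$ gaps with label $J\cup\{\theta\}$.
\item[(d)] Further $y_w$ vectors that complete (c) to a basis of the kernel of $\eta_{z_j}$ on $P_J$. These are the gaps with label $J$.
\end{itemize}
For $J=\emptyset$ we work in $P_{j,\emptyset}$. We take $x_1$ ties with label $\{\theta\}$ as in (a), and a basis of $N_{j,\emptyset}$ as the $y_1$ gaps with label $\{\theta\}$. We complete these to a basis of $P_{j,\emptyset}$ by $y_0$ gaps with label $\emptyset$.

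Consider file $\theta$. The map $\pi_j$ kills the gaps whose label contains $\theta$, and sends the other basis vectors to a basis of $\bigoplus_JW_{J,j}$. The relations among these images, as $j$ runs over $T$, are generated by the chosen tuples. These correspond to the ties whose label contains $\theta$, as required.

Consider a file $l\in M$. The vectors $\vv_t(z_j)$, $j\in T$, are independent, and the vectors $\vv_{t-1}(z_j)$ satisfy only the relation $\omega$. Hence $\sum_{j\in T}\phi^l_{z_j}(p_j)=0$ holds exactly when
\begin{itemize}
\item every $p_j$ lies in $\bigoplus_{J\ni l}P_J$, and
\item for each $J\ni l$ there is $u_J\in U_J$ with $\eta_{z_j}\big((p_j)_J\big)=\omega_ju_J$ for all $j\in T$.
\end{itemize}
In such a space $P_J$, the gaps form a basis of the kernel of $\eta_{z_j}$, and the ties map to a basis of $U_J$ that does not depend on $j$. So the relations are again exactly those of Definition~\ref{def:profile}.

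The profile is symmetric in the files. The components in file $l$ therefore span as many dimensions as those in file $\theta$, which is at most $\alpha$. As $\phi_z^l$ has degree less than $t$, these components span all its values. This justifies the embedding in Step 3, and Lemma~\ref{lem:orbit} now gives a private and correct scheme.

\smallskip
\emph{Step 6: Rate.}
The $y_m$ gaps with label $[m]$ give zero query vectors, so $\dim Q_j\le d-y_m$. By \eqref{eq:L}, the rate is at least
\[
\frac{(h-\kappa)\,d}{n\,(d-y_m)}=\frac{h-\kappa}{n}\cdot\frac1{1-y_m/d}.\qedhere
\]
\end{proof}

\subsection{Choosing the profile}

First let $t=2$, so that $\kappa=k+1$ and $\sigma=(k-1)/(h-1)$. For $\lambda\in[0,1)$, define a possibly signed profile $\Pi(\lambda)$ by
\[
y_w=\lambda^w(1-\lambda)^{m-w},\quad x_w=(h\lambda-k-1)\,y_w\quad(1\le w\le m),\qquad
y_0=(h\lambda-k)(1-\lambda)^m .
\]
Substitution shows that $\Pi(\lambda)$ satisfies (P1), and that
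\[
d=h\lambda-k,\qquad \sum_{w=0}^{m-1}\binom{m-1}{w}y_{w+1}=\lambda .
\]
For $0\le w<m$, put $\zeta=\lambda^w(1-\lambda)^{m-w-1}$. The two sides of (P2) are
\[
(h\lambda-k-1)\lambda\,\zeta\qquad\text{and}\qquad\sigma\big((h-1)\lambda-k\big)\zeta .
\]
By \eqref{eq:quad}, they are equal for $\lambda=\lambda_\pm$.

It follows that a combination $\sum_i\gamma_i\Pi(\lambda_i)$ with
\begin{equation}\label{eq:mean}
\sum_i\gamma_i\,(h\lambda_i-k-1)=0
\end{equation}
satisfies (P1) and (P3), and has $d=\sum_i\gamma_i$ and $y_m=\sum_i\gamma_i\lambda_i^m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse was proved in Section~\ref{sec:converse}. For achievability, let $h\ge mk$ and take the profile $c_+\Pi(\lambda_+)+c_-\Pi(\lambda_-)$.

Condition \eqref{eq:mean} holds because $c_+(\mu-1)=c_-(\mu+1)$, and (P2) holds with equality. We have $d=1$ and $y_m=c_+\lambda_+^m+c_-\lambda_-^m$. By Proposition~\ref{prop}, it remains to check nonnegativity.

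For $w\ge1$, clearly $y_w>0$, and
\[
x_w=\frac{\mu^2-1}{2\mu}\Big(\lambda_+^w(1-\lambda_+)^{m-w}-\lambda_-^w(1-\lambda_-)^{m-w}\Big).
\]
The ratio of the first term in the bracket to the second increases with $w$, so it suffices to treat $w=1$. The inequality $x_1\ge0$ says
\[
\frac{k+\mu}{k-\mu}\ge\Big(\frac{h-k+\mu}{h-k-\mu}\Big)^{m-1},
\qquad\text{that is,}\qquad
\operatorname{artanh}\frac\mu k\ge(m-1)\operatorname{artanh}\frac\mu{h-k}.
\]
This holds because $h-k\ge(m-1)k$ and $\operatorname{artanh}$ is increasing and convex on $[0,1)$, with value $0$ at $0$. Finally, equality in (P2) for $w=0$ gives $\sigma y_0=(1-\sigma)x_1\ge0$.
\end{proof}

\begin{remark}
For $n=6$, $k=t=2$, $m=3$ and $b=r=0$, the optimal profile is proportional to
\[
(x_1,x_2,x_3)=(2,13,17),\qquad(y_0,y_1,y_2,y_3)=(8,50,55,65),
\]
with $d=450$. The linear capacity is $45/77$, while the full support-rank capacity is $44/77$.
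\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Only the lower bound remains. Put $\lambda_0=(k+1)/h$ and $\gamma=(1-\lambda_0)^m/\mu$, and take
\[
\gamma\,\Pi(\lambda_+)+\Pi(\lambda_0)+\frac{\gamma(\mu-1)}{k+1}\,\Pi(0).
\]
Condition \eqref{eq:mean} holds. The first term is nonnegative and satisfies (P2). The other two contribute nothing to the $x_w$ and nonnegative amounts to $y_1,\dots,y_m$. Their contribution to $y_0$ is
\[
(1-\lambda_0)^m-\frac{k}{k+1}\,\gamma(\mu-1)\ge0 .
\]
So the sum is nonnegative and satisfies (P2). It has $d\le1+\gamma\mu\le2$ and $y_m\ge\gamma\lambda_+^m$. Proposition~\ref{prop} gives $\eps_m\ge\gamma\lambda_+^m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allt}]
Only the lower bound remains. Now $t\ge2$ is arbitrary. Put $\lambda_0=\kappa/h$, and for small $\delta>0$ take
\[
x_1=\delta,\qquad y_1=\lambda_0(1-\lambda_0)^{m-1}-\frac\delta\kappa,\qquad
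x_w=0,\quad y_w=\lambda_0^w(1-\lambda_0)^{m-w}\quad(w\ge2).
\]
Then (P1) holds. Choose $y_0$ so that (P3) holds, which means $d=1-h\delta/\kappa^2$. As $\delta\to0$, we have $y_0\to(1-\lambda_0)^m>0$. Hence nonnegativity and (P2) hold for small $\delta$. Proposition~\ref{prop} gives $\eps_m\ge\lambda_0^m/d>\lambda_0^m$.
\end{proof}

\section{Conclusions and Future Work}

We have determined the linear capacity of PIR from GRS-coded storage with two colluding servers when $n-2b-r\ge mk$. It depends on two quantities, the size of a query and the overlap of two queries, and the conjectured formula accounts only for the first.

The general problem of \cite{HFLH} is not fully solved. For $t=2$, the profile that meets \eqref{eq:main} has negative entries once $m$ is large enough, and we do not know whether another construction attains the bound there. For $t\ge3$, the bounds of Theorem~\ref{thm:allt} do not coincide. Finally, our converse uses linearity of the answers and a common generator matrix for all stripes. It does not cover nonlinear schemes or general MDS array codes.

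\appendix[Proof of Lemma~\ref{lem:frame}]

Direct sums of families preserve all the required properties and average the values of $\tau$. It therefore suffices to treat $\tau=0$ and $\tau=\sigma$.

For $\tau=0$, take generic subspaces. They are $k$-spanning by Lemma~\ref{lem:generic}, and any $t$ of them are independent because $t\beta\le h\beta/k$.

For $\tau=\sigma$, start from
\[
S=\textstyle\bigwedge^k\F^h,\qquad S_j=\vv_h(z_j)\wedge\bigwedge^{k-1}\F^h .
\]
For $|H|=h$, the vectors $\vv_h(z_j)$, $j\in H$, form a basis of $\F^h$. The wedge products of $k$ of them form a basis of $S$, and $S_j$ is spanned by the products that involve $j$. Hence the family is $k$-spanning, $\dim S_j=(k/h)\dim S$, and any $a\le h$ members span a subspace of codimension $\binom{h-a}k$.

Replace the family by the direct sum of $N$ copies, with $N$ sufficiently divisible. For $|T|=t-1$, let $R_T$ be the space of tuples $(v_j)_{j\in T}$ with $v_j\in S_j$ and $\sum_jv_j=0$. Its dimension $\nu$ does not depend on $T$.

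Take a family $K_j\subseteq K$ as in the case $\tau=0$, with
\[
\Big(1-\frac{k(t-1)}h\Big)\dim K=\nu .
\]
For $t=2$ we have $\nu=0$ and $K=0$. Choose generic linear maps $f_j:S_j\to K$, and put
\[
W=K\oplus S,\qquad W_j=K_j+\{\,(f_j(v),v):v\in S_j\,\}.
\]
The common dimension of the $W_j$ is $\beta=(k/h)\dim W$. The family is $k$-spanning, because $(K_j)$ is $k$-spanning in $K$ and $(S_j)$ is $k$-spanning in $W/K$.

For $|T|=t-1$, consider the map
\[
R_T\to K\Big/\sum_{j\in T}K_j,\qquad (v_j)\mapsto\sum_{j\in T}f_j(v_j).
\]
Both spaces have dimension $\nu$, and every linear map between them arises from some choice of the $f_j$. For generic $f_j$ the map is thus bijective for every $T$. Injectivity shows that the $W_j$, $j\in T$, are independent. Surjectivity shows that their sum contains $K$.

The codimension of this sum is therefore $\dim W-(t-1)\beta=N\binom{h-t+1}{k}$. Adding one more member increases its dimension by
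\[
N\binom{h-t}{k-1}=\frac{k}{h-t+1}\big(\dim W-(t-1)\beta\big)=\frac{h-k(t-1)}{h-t+1}\,\beta=(1-\sigma)\beta .
\]
So any $t$ members span exactly $(t-\sigma)\beta$ dimensions. \hfill$\square$

\end{document}
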